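\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Rm}{\operatorname{Rm}}

\title{\bf A short proof of the universal gradient estimate for quasilinear Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron proved that the gradient of any solution of $-\Delta_pu+|\nabla u|^q=0$, $q>p-1$, is bounded by a universal multiple of a negative power of the distance to the boundary. We derive this bound, with an explicit constant, from the second derivative test for one function of two points. The equation is evaluated at the two points and is not differentiated. The same test gives their estimate on Riemannian manifolds.}\smallskip

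\noindent{\it\footnotesize 2020 Mathematics Subject Classification}. {\scriptsize 35J92, 35B45, 35B53, 58J05}.\\
{\it\footnotesize Key words}. {\scriptsize $p$-Laplacian; gradient bound; Liouville theorem; doubling of variables.}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain of $\R^N$, $N\geq2$, and let $p>1$ and $s:=q+1-p>0$. This note is about the equation
\begin{equation}\label{eq}
-\Delta_pu+|\nabla u|^q=0,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. A solution is a $C^1$ function, of arbitrary sign, which satisfies \eqref{eq} in the sense of distributions. We give short proofs of two results of \cite{BGV}:\medskip

\noindent 1- The universal gradient bound in $\Omega$, with the Liouville theorem it implies.\smallskip

\noindent 2- The version of this bound on a Riemannian manifold.\medskip

The first is the main estimate of that paper, \cite[Theorem A]{BGV}, and the starting point of its classification of isolated singularities. We obtain it in the following explicit form.\medskip

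\noindent{\bf Theorem A}. {\it Every solution $u\in C^1(\Omega)$ of \eqref{eq} satisfies
\begin{equation}\label{main}
|\nabla u(x)|\leq\left(\frac{2(N+p-2)(s+4)^2}{s\,\dist(x,\partial\Omega)}\right)^{\frac1{q+1-p}}\qquad\forall x\in\Omega.
\end{equation}
The only solutions in the whole of $\R^N$ are the constants.}\medskip

For $p=2$ the bound goes back to Lions \cite{Lio} and Lasry and Lions \cite{LL}. The proof in \cite{BGV} follows Bernstein's method. The equation is differentiated, and Bochner's identity and Young's inequality lead to an elliptic inequality for $|\nabla u|^2$. A supersolution of Keller-Osserman type is then constructed and compared with $|\nabla u|^2$. Bhakta, Biswas and Filippucci \cite{BBF} take the same route for the $(p,q)$-Laplacian, while Han, He and Wang \cite{HHW} combine Bochner's identity with Nash-Moser iteration.

The proof below needs none of these steps. If the bound fails, a penalized difference $u(y)-u(x)$ has a positive maximum at two nearby points. There we compare $u$ with a copy of itself, rotated so that the two gradients are parallel and dilated by a factor $t>1$. The dilation multiplies second derivatives by $t^2$, so the equation yields a gain which is linear in $t-1$, whereas the penalization costs only a quadratic amount. Apart from calculus, we use just the classical fact that $u$ is $C^2$ where $\nabla u\neq0$. The computation in \cite{BGV} requires $C^3$ there.

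The ingredients come from the theory of viscosity solutions. Gradient bounds by doubling of variables are due to Ishii and Lions \cite{IL} and to Barles \cite{Ba1}. The closest earlier works are those of Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} and of Armstrong and Tran \cite{AT}, which treat linear diffusions. We take from them the localization by a singular weight and the idea of weighting the two Hessians unequally. Barles \cite{Ba2} confines the two points by a convex penalization and has an inequality of the same form as \eqref{second} below. See also \cite{BDL,FQ} for the operators $|\nabla u|^\alpha F(D^2u)$ and for Pucci's operators. These proofs rely on the Crandall-Ishii lemma, and also on a preliminary H\"older estimate in \cite{AT} and on a matrix interpolation in \cite{Ba2}. What is added here is an arrangement in which all this becomes unnecessary, and in which one rotation takes care of the $p$-Laplacian.\medskip

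The second result is \cite[Theorem E]{BGV}, which we state on a ball. We write $r_M(x_0)$ for the convexity radius of a manifold $M$ at $x_0$.\medskip

\noindent{\bf Theorem B}. {\it Let $B_R(x_0)$ be a relatively compact geodesic ball of an $N$-dimensional Riemannian manifold $M$, and let $\kappa,\tilde\kappa\geq0$. Suppose that $\Ric\geq-(N-1)\kappa^2$ in $B_R(x_0)$. If $p>2$ suppose also that $\Sec\geq-\tilde\kappa^2$ there, and if $p<2$ that $R\leq r_M(x_0)$. Put $\kappa_p=\kappa+(p-2)_+\tilde\kappa$. Then every solution of \eqref{eq} in a neighborhood of $\overline B_R(x_0)$ satisfies
\begin{equation}\label{mainM}
|\nabla u(x_0)|^{q+1-p}\leq c_{N,p,q}\max\left\{\kappa,\frac{\sqrt{1+\kappa_pR}}{R}\right\}.
\end{equation}}

A stronger theorem, which needs only the Ricci bound, is proved in \cite{HHW}, and we do not recover it. Our use of the second variation formula for a two-point function follows Andrews and Clutterbuck \cite{AC}. Theorem A is proved in Section 2, which does not depend on Section 3.

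\section{The estimate in a Euclidean domain}

\subsection{The two-point argument}

A solution $u$ is of class $C^2$ in the open set $\{\nabla u\neq0\}$. This is textbook regularity. Near a point of that set, the difference quotients $v$ of $u$ are bounded and solve uniformly elliptic linear equations $\operatorname{div}(A\nabla v)=b\cdot\nabla v$ with bounded coefficients. They are therefore locally bounded in $C^\alpha$ \cite[Theorem 8.24]{GT}. Then so are the matrices $A$, and the $v$ are locally bounded in $C^{1,\alpha}$ \cite[Theorem 8.32]{GT}. No constant from these estimates is used below.

At a point where $\nabla u\neq0$, let $(e_i)$ be any orthonormal basis with $e_1=\nabla u/|\nabla u|$. After division by $|\nabla u|^{p-2}$, equation \eqref{eq} reads
\begin{equation}\label{frame}
\sum_{i=1}^N\lambda_i\,D^2u(e_i,e_i)=|\nabla u|^{s+1},\qquad\lambda_1=p-1,\quad\lambda_2=\dots=\lambda_N=1.
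\end{equation}
The weights $\lambda_i$ are positive and their sum is $N+p-2$.

\begin{proposition}\label{ball}
If $u$ solves \eqref{eq} in a neighborhood of $\overline B_R=\overline B_R(0)$, then
$$|\nabla u(0)|^s\leq\frac{2(N+p-2)(s+4)^2}{sR}.$$
\end{proposition}

\begin{proof}
In $B_R$ define
$$K(x)=\frac{2(s+1)R}{s(R^2-|x|^2)},\qquad W=(\Lambda K)^{1/s},\qquad\Lambda=\frac{(N+p-2)(s+4)^2}{s+1}.$$
Since
$$\frac{\nabla W}W=\frac{2x}{s(R^2-|x|^2)},\qquad\frac{D^2W}W=\frac{2s(R^2-|x|^2)I+4(s+1)\,x\otimes x}{s^2(R^2-|x|^2)^2},$$
we have
\begin{equation}\label{weight}
|\nabla W|\leq KW,\qquad D^2W\leq K^2W\,I.
\end{equation}
The claim is that $|\nabla u(0)|\leq W(0)$. Suppose that $|\nabla u(0)|>W(0)$.\smallskip

\noindent{\it Step 1: Choice of two points}. For $k>0$ consider, on $B_R\times\overline B_R$,
$$\Phi(x,y)=u(y)-u(x)-W(x)\,r-kr^2,\qquad r=|y-x|.$$
By our assumption, $\Phi(0,\tau\nabla u(0))>0$ for small $\tau>0$. If $\ell$ is a Lipschitz constant for $u$ on $\overline B_R$, then $\Phi\leq(\ell-W(x)-kr)r$. So wherever $\Phi>0$, we have $0<r<\ell/k$, and $x$ lies in the compact subset $E=\{W\leq\ell\}$ of $B_R$. Hence $\Phi$ attains a positive maximum at some pair $(x,y)$. As $E$ does not depend on $k$, we can fix $k$ so large that
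$$y\in B_R\qquad\text{and}\qquad0<\delta:=K(x)\,r\leq\frac1{s+1}.$$
From now on $K$, $W$ and the derivatives of $W$ are evaluated at $x$.\smallskip

\noindent{\it Step 2: The gradients}. Put $\omega=(y-x)/r$ and $z=W+2kr>W$. The first derivatives of $\Phi$ vanish, so
\begin{equation}\label{first}
\nabla u(y)=z\omega,\qquad\nabla u(x)=z\omega-r\nabla W,
\end{equation}
and $|r\nabla W|\leq\delta z$ by \eqref{weight}. Thus $0<|\nabla u(x)|\leq(1+\delta)z$, and $u$ is $C^2$ near both points. Moreover the unit vector $\xi_1=\nabla u(x)/|\nabla u(x)|$ satisfies $|\xi_1-\omega|\leq2\delta$.

Complete $\eta_1=\omega$ to an orthonormal basis $(\eta_i)$. Let $(\xi_i)$ be its image under the plane rotation taking $\eta_1$ to $\xi_1$. This rotation moves no unit vector by more than $|\xi_1-\eta_1|$, so
\begin{equation}\label{rot}
|\eta_i-\xi_i|\leq2\delta\qquad(1\leq i\leq N).
\end{equation}

\noindent{\it Step 3: The Hessians}. Let $\xi,\eta\in\R^N$ with $|\xi|=1$. Along the line $\tau\mapsto(x+\tau\xi,y+\tau\eta)$ we have
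$$|r'|\leq|\eta-\xi|,\qquad r''\leq|\eta-\xi|^2/r,\qquad(r^2)''=2|\eta-\xi|^2.$$
Since $\Phi''\leq0$ at $\tau=0$ and $W/r+2k=z/r$, it follows from \eqref{weight} and $W<z$ that
\begin{equation}\label{second}
\begin{aligned}
D^2u(y)(\eta,\eta)-D^2u(x)(\xi,\xi)&\leq rD^2W(\xi,\xi)+2KW|\eta-\xi|+\frac zr|\eta-\xi|^2\\
&\leq\frac zr\big(\delta+|\eta-\xi|\big)^2.
\end{aligned}
\end{equation}

\noindent{\it Step 4: The dilation}. Set $\theta=(s+1)\delta\leq1$ and $t=1+\theta$. By \eqref{rot}, $|t\eta_i-\xi_i|\leq(s+3)\delta$. Apply \eqref{second} to $(\xi,\eta)=(\xi_i,t\eta_i)$, multiply by $\lambda_i$ and add. Using \eqref{frame} at $y$ and at $x$, we get
\begin{equation}\label{sum}
t^2z^{s+1}-|\nabla u(x)|^{s+1}\leq(N+p-2)(s+4)^2\,\frac{z\delta^2}r.
\end{equation}
The left-hand side is at least $\theta z^{s+1}$, because
$$(1+\delta)^{s+1}\leq e^\theta\leq1+\theta+\theta^2=t^2-\theta.$$
Dividing by $\theta z$ gives $z^s\leq\Lambda\delta/r=\Lambda K=W^s$. This contradicts $z>W$.
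\end{proof}

\subsection{Consequences}

\noindent{\it Proof of Theorem A}. Apply Proposition \ref{ball} in the balls centered at $x$ with radius $R<\dist(x,\partial\Omega)$, and let $R$ increase to this distance. When $\Omega=\R^N$ every $R$ is allowed, so $\nabla u\equiv0$.\qed\medskip

\noindent{\it Remark}. For fixed $s$, the factor $N+p-2$ in \eqref{main} has the right order. Put $\alpha=(p-1)/s$ and $\beta=N-1-\alpha$. By \eqref{frame}, the formula $u'(x_1)=-(\alpha/x_1)^{1/s}$ defines a solution in the half-space $\{x_1>0\}$. If $\beta>0$, then $u'(|x|)=(\beta/|x|)^{1/s}$ defines a radial solution in $\R^N\setminus\{0\}$. Hence a universal bound $|\nabla u|^s\leq C/\dist(\cdot,\partial\Omega)$ requires
$$C\geq\max\{\alpha,\beta\}\geq\frac{N+p-2}{s+2}.$$

\section{The estimate on a Riemannian manifold}

\subsection{The effect of curvature}

Formula \eqref{frame} remains true with the covariant Hessian, and the regularity argument before it applies in local coordinates. Two things change: the bound on the weight, and the second derivative of the distance.\medskip

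\noindent{\it Proof of Theorem B}. {\it Step 1: The weight}. Let $\rho=\dist(x_0,\cdot)$, and let $\mu\geq1/R$ be the maximum which appears in \eqref{mainM}. For a unit vector $\nu$ write $\mathcal A_\nu f=\Delta f+(p-2)D^2f(\nu,\nu)$. We use three standard facts \cite[Chapter IV]{Sa}, valid where $\rho$ is smooth:
\begin{itemize}
\item $\Delta\rho\leq(N-1)(1+\kappa\rho)/\rho$ if $\Ric\geq-(N-1)\kappa^2$;
\item $D^2\rho(\nu,\nu)\leq(1+\tilde\kappa\rho)/\rho$ if $\Sec\geq-\tilde\kappa^2$;
\item $D^2\rho\geq0$ within the convexity radius, where there are no cut points.
\end{itemize}
For every $p>1$, the hypotheses thus give $\mathcal A_\nu(\rho^2)\leq c_{N,p}(1+\kappa_pR)\leq c_{N,p}\mu^2R^2$. Set
$$K=\frac{c_1\mu R^2}{R^2-\rho^2},\qquad W=\big((\Lambda+N)K\big)^{1/s}.$$
By the chain rule, if $c_1=c_1(N,p,q)\geq1$ is large enough,
\begin{equation}\label{weightM}
|\nabla W|\leq KW,\qquad\mathcal A_\nu W\leq(N+p-2)K^2W\quad\text{for all unit }\nu.
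\end{equation}

Suppose that $|\nabla u(x_0)|>W(x_0)$, and maximize $\Phi$ as in Proposition \ref{ball}, now with $r=\dist(x,y)$. As before, $x$ stays in a fixed compact subset of the ball, and $r,\delta\to0$ as $k\to\infty$. For large $k$ the distance is smooth near $(x,y)$, and the minimizing geodesic $\gamma:[0,r]\to M$ from $x$ to $y$ lies in the ball.

If $x$ is a cut point of $x_0$, we use Calabi's device \cite{Ca}. Let $x_1$ be the midpoint of a minimizing geodesic from $x_0$ to $x$, and replace $\rho$ near $x$ by $\rho(x_1)+\dist(x_1,\cdot)$. This function is smooth near $x$, is at least $\rho$, and equals $\rho$ at $x$. So $(x,y)$ remains a local maximum. The first two comparison inequalities hold at $x$ with $\rho/2$ in place of $\rho$ on the right. After enlarging $c_1$ once and for all, \eqref{weightM} holds at $x$ in this case too.\smallskip

\noindent{\it Step 2: The second variation}. Identify the tangent spaces along $\gamma$ by parallel transport and put $\omega=\dot\gamma$. Then \eqref{first} and \eqref{rot} are unchanged. Given $\xi$ and $\eta$, let $J(\sigma)=\xi+\frac\sigma r(\eta-\xi)$ for $0\leq\sigma\leq r$. Along $\tau\mapsto(\exp_x\tau\xi,\exp_y\tau\eta)$, the distance is at most the length of the curve $\sigma\mapsto\exp_{\gamma(\sigma)}\tau J(\sigma)$, with equality at $\tau=0$. The variation formulas for length give, at $\tau=0$,
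$$r'=\langle\eta-\xi,\omega\rangle,\qquad r''\leq\frac{|\eta-\xi|^2-(r')^2}r-\int_0^r\langle\Rm(J,\omega)\omega,J\rangle\,d\sigma.$$
The second derivative of $Wr+kr^2$ is
$$rD^2W(\xi,\xi)+2\langle\nabla W,\xi\rangle r'+zr''+2k(r')^2,$$
and $2k\leq z/r$. Hence the first line of \eqref{second} holds with the extra term $-z\int_0^r\langle\Rm(J,\omega)\omega,J\rangle\,d\sigma$ on the right.

Take $(\xi,\eta)=(\xi_i,t\eta_i)$ and add with the weights $\lambda_i$. The terms in $D^2W$ add up to $r\mathcal A_{\xi_1}W$, which \eqref{weightM} bounds exactly as before. For the $i$-th pair, $J=\eta_i+O(\delta)$, and $\eta_1=\omega$. The extra terms therefore add up to
$$-z\int_0^r\big(\Ric(\omega,\omega)+O(\delta)\big)\,d\sigma\leq NzrK^2=N\frac{z\delta^2}r$$
for large $k$. Here we used $K\geq\mu\geq\max\{\kappa,1/R\}$, and the fact that $O(\delta)$ is uniform in $k$ because the curvature is bounded on the ball.

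So \eqref{sum} holds with $Nz\delta^2/r$ added on the right. This gives $z^s\leq(\Lambda+N)K=W^s$, again a contradiction. Hence $|\nabla u(x_0)|^s\leq(\Lambda+N)c_1\mu$.\qed

\subsection{Entire solutions}

Letting $R\to\infty$ recovers \cite[Theorem F]{BGV}.

\begin{corollary}
Let $M$ be complete and noncompact, with $\Ric\geq-(N-1)\kappa^2$. If $p<2$ suppose that the convexity radius is infinite. If $p>2$ suppose that $|\Sec(x)|=o(\dist(a,x))$ at infinity, for some $a\in M$. Then every solution of \eqref{eq} on $M$ satisfies $|\nabla u|^{q+1-p}\leq c_{N,p,q}\,\kappa$. In particular it is constant when $\kappa=0$.
\end{corollary}

\begin{proof}
Fix $x_0$. When $p>2$, Theorem B applies in $B_R(x_0)$ with $\tilde\kappa^2=o(R)$. In all cases $(1+\kappa_pR)/R^2\to0$ as $R\to\infty$, and \eqref{mainM} gives the bound at $x_0$.
\end{proof}

\end{document}
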